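\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\ind{{\mathbf 1}}
\def\Lat{{\mathbb L}}
\def\Tor{{\mathbb T}}
\def\Rh{{\mathcal R}}
\def\Cl{{\mathcal C}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\dist{\operatorname{dist}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\title{Fluctuations and surface tension of random hives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hives are the discrete concave functions that describe spectra of sums of Hermitian matrices.
We prove a Bernstein-type inequality for the discrete Hessian of a uniformly random periodic hive.
We deduce that a random hive of period $n$ deviates from a quadratic function by an amount of exact order $n$,
and that the surface tension of hives is strictly convex and has a locally Lipschitz gradient.
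\end{abstract}

\section{Introduction and Main Results}

Let $\Lat$ be the triangular lattice generated by unit vectors $v_0,v_1,v_2$ with $v_0+v_1+v_2=0$.
A \emph{rhombus} $e$ of type $a$ has vertices $x$, $x+v_b$, $x+v_c$, $x+v_b+v_c$, where $x\in\Lat$ and
$\{a,b,c\}=\{0,1,2\}$. A function $h$ is called a \emph{hive} if for every rhombus
\[
D_eh:=h(x)+h(x+v_b+v_c)-h(x+v_b)-h(x+v_c)\geq 0,
\]
i.e.\ the sum over the obtuse vertices dominates the sum over the acute ones. By the work of Knutson and Tao
\cite{KT1,KT2}, integer hives on a triangle count Littlewood--Richardson coefficients. Volumes of polytopes of real
hives give, up to explicit factors, the density of the spectrum of the sum of two independent unitarily invariant
Hermitian matrices with prescribed eigenvalues.

The bulk model of a random hive is the periodic one, introduced by Narayanan \cite{Na}. For $s\in(0,\infty)^3$ put
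$s_e:=s_a$ if $e$ is of type $a$, and let $q_s$ be the quadratic form with $D_eq_s=s_e$. For $n\geq 3$ let $\Rh$ be the
set of the $3n^2$ rhombi of the torus $\Tor_n:=\Lat/n\Lat$ and
\[
P_n(s):=\Big\{g\colon\Tor_n\to\er\colon\ \sum_xg(x)=0,\ s_e+D_eg\geq 0\mbox{ for all }e\in\Rh\Big\}.
\]
Thus $g\in P_n(s)$ means that $q_s+g$ is a hive. The limit
\[
\sigma(s):=-\lim_{n\to\infty}n^{-2}\log\mathrm{vol}_{n^2-1}P_n(s)
\]
exists and is convex \cite{Na,NS}. It is called the \emph{surface tension}. Narayanan and Sheffield \cite{NS} showed
that it governs the large deviations of hives and of the spectrum of the sum of two random matrices.

Two basic problems about this model are to find the size of a typical $g\in P_n(s)$ and to decide whether $\sigma$ is
strictly convex. The $l_\infty$-diameter of $P_n(s)$ is of order $n^2$. Narayanan \cite{Na} proved that
$\|g\|_\infty\leq n^{7/4+\varepsilon}$ with high probability under an additional assumption on $s$, which holds for
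instance if $s_0=s_1\leq s_2$. For hives on a triangle with GUE boundary data, Narayanan, Sheffield and Tao \cite{NST}
showed that the fluctuations are $o(n^2)$. To our knowledge both problems have remained open. The known proofs of strict
convexity for Lipschitz surfaces \cite{Sh,LT} need the pointwise maximum and minimum of two configurations to be
admissible, which fails for hives. The Brascamp--Lieb variance inequality gives nothing for a uniform measure.

In this paper we solve both problems for all $s$. Throughout, $M\geq 1$ is arbitrary and $C$ denotes constants that
depend only on $M$. Our main estimate concerns the vector $Dg:=(D_eg)_{e\in\Rh}$.

\begin{thm}
\label{thm:main}
Let $s\in[1/M,M]^3$ and let $g$ be uniformly distributed on $P_n(s)$. Then
\begin{equation}
\label{eq:main}
\Ex\exp\langle\theta,Dg\rangle\leq\exp(C|\theta|^2)\quad\mbox{ for }\theta\in\er^\Rh,\ \|\theta\|_\infty\leq 1/C.
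\end{equation}
Moreover, for every $\theta$ in the range of $D$,
\begin{equation}
\label{eq:twosided}
\frac1C|\theta|^2\leq\Var\langle\theta,Dg\rangle\leq C|\theta|^2.
\end{equation}
\end{thm}

Inequality \eqref{eq:main} is the bound satisfied by independent centered exponential variables.
Estimate \eqref{eq:twosided} says that the covariance of $g$ is comparable to that of the Gaussian field with density
proportional to $\exp(-|Dg|^2)$. The first consequence is the exact order of the fluctuations.

\begin{thm}
\label{thm:sup}
Under the assumptions of Theorem \ref{thm:main},
\begin{equation}
\label{eq:sup}
\frac nC\leq(\Ex\|g\|_\infty^p)^{1/p}\leq Cn\sqrt p\quad\mbox{ for }p\geq 1.
\end{equation}
\end{thm}

This replaces the exponent $7/4+\varepsilon$ of \cite{Na} by the optimal exponent $1$ and needs no assumption on $s$.
It also gives the Gaussian tail
\[
\Pr(\|g\|_\infty\geq Ctn)\leq\exp(-t^2)\quad\mbox{ for }t\geq 1.
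\]
The covariance estimates behind Theorem \ref{thm:main} also answer the second question.

\begin{thm}
\label{thm:sigma}
The functions $\sigma(s)-|s|^2/C$ and $C|s|^2-\sigma(s)$ are convex on $[1/M,M]^3$. In particular $\sigma$ is strictly
convex and differentiable on $(0,\infty)^3$, and $\nabla\sigma$ is locally Lipschitz.
\end{thm}

The variance bound survives the very unlikely conditioning that clamps a hive outside a domain.

\begin{thm}
\label{thm:clamp}
Let $s\in[1/M,M]^3$ and let $\Lambda$ be the set of lattice points in a convex planar set of diameter at most $n$.
Let $h$ be uniformly distributed among the hives on $\Lat$ which are equal to $q_s$ outside $\Lambda$. Then for all
$x\in\Lambda$,
\[
\Var h(x)\leq Cn^2\quad\mbox{ and }\quad|\Ex h(x)-q_s(x)|\leq Cn^{3/2}.
\]
\end{thm}

We do not prove a limit shape theorem for hives on a triangle with general boundary values, cf.\ \cite{NST}.
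Theorem \ref{thm:sigma} makes the integrand in the variational problem of \cite{NS} strictly convex, but one would also
have to control the singular part of the Hessian of a minimizer.

\medskip

The proof of Theorem \ref{thm:clamp} follows the conditioning argument behind Lata{\l}a's modified Paouris inequality
\cite[Proposition 4]{La}, which goes back to \cite{ALLPT}. A log-concave vector conditioned on a convex set is still
log-concave, so one may sort its coordinates by their conditional moments. Coordinates with moderate moments obey the
usual one-dimensional estimates. The remaining ones form a deterministic set, whose size is bounded by a single
deviation inequality for the original vector. We apply this scheme to the slacks $s_e+D_eg$ on sections.
The proof of \eqref{eq:main} also sorts the slacks by their means, under exponential tilts.

The main step of the paper is that slacks with moderate means have a bounded covariance matrix, however the others behave
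(Proposition \ref{prop:upper}). Its proof uses the recent solution of the Kannan--Lov\'asz--Simonovits (KLS) conjecture,
recalled in \eqref{eq:KLS}, and the Helffer--Sj\"ostrand method \cite{HS}. For other ways of treating surfaces without
uniform convexity see \cite{MaP,Da}. The lower bound in \eqref{eq:twosided} adapts the Mermin--Wagner arguments of
\cite{ISV,MiP}.

Section 2 contains the covariance estimates and the proof of Theorem \ref{thm:main}.
Theorems \ref{thm:sup}--\ref{thm:clamp} are derived in Section 3.

{\bf Notation.} We write $|\cdot|$ for the Euclidean norm of a vector and for the cardinality of a finite set, and
$\|Y\|_p$ for the $L_p$-norm of a random variable $Y$. Distances on $\Lat$ and $\Tor_n$ are Euclidean.
The value of $C$ may change from line to line, while $C_0,C_1$ are fixed absolute constants.

\section{Proof of Theorem \ref{thm:main}}

We first collect the facts on log-concave measures that we need. If $Y$ is a log-concave random variable, then
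$\Pr(Y\geq\Ex Y)\geq 1/e$ by Gr\"unbaum's inequality \cite[Lemma 5.4]{LV}, and $u\mapsto-\log\Pr(Y\geq u)$ is convex.
For $Y\geq 0$ with $\Ex Y>0$ this gives the first of the bounds
\begin{equation}
\label{eq:onedim}
\Pr(Y\leq u)\leq\frac{u}{\Ex Y}\quad\mbox{ for }u>0,\qquad\Var Y\leq(\Ex Y)^2.
\end{equation}
The second one is proved in \cite{BMP}. A log-concave density $\rho$ on $\er^k$ with barycenter $z$ and entropy
${\mathcal H}:=-\int\rho\log\rho$ satisfies \cite{Fr,BM}
\begin{equation}
\label{eq:density}
\|\rho\|_\infty\leq e^k\rho(z)\quad\mbox{ and }\quad\|\rho\|_\infty\leq e^{k-{\mathcal H}}.
\end{equation}
Finally, the KLS theorem states that for every log-concave vector $Y$, in any dimension, and every $\phi$ in the
Sobolev space $H^1$ of its law,
\begin{equation}
\label{eq:KLS}
\Var\phi(Y)\leq C_0\|\Cov Y\|_{\rm op}\,\Ex|\nabla\phi(Y)|^2,
\end{equation}
where $C_0\geq 1$ is universal. We quote it from Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL}, who build on a
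criterion of Song and Zhang. See also \cite{BK}.

\medskip

We work with a class of measures which is closed under tilting and under taking sections.
Let $Q\subset\er^\Rh$ be a convex polyhedron, possibly of lower dimension, and $P:=Q\cap[0,\infty)^\Rh$.
A \emph{slack vector} is a random vector $S=(S_e)_{e\in\Rh}$ whose density with respect to the Lebesgue measure on $P$
is proportional to $\exp\langle\lambda,\cdot\rangle$ for some $\lambda\in\er^\Rh$. It is log-concave.
The basic example is $S=s+Dg$ with $g$ as in Theorem \ref{thm:main}. We call a vertex $x$ \emph{regular} if
\[
Q+\er D\ind_{\{x\}}=Q\quad\mbox{ and }\quad\Ex S_f\geq 1/M\mbox{ for all twelve rhombi }f\ni x.
\]
For such $x$ the vector $D\ind_{\{x\}}$ is parallel to $P$.

\begin{prop}
\label{prop:upper}
There is $R$, depending only on $M$, with the following property. Let $S$ be a slack vector and $A\subset\Rh$.
Suppose that for each $e\in A$ we have $\Ex S_e\leq M$ and all vertices within distance $R$ of $e$ are regular. Then
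\[
\Var\Big(\sum_{e\in A}\theta_eS_e\Big)\leq C\sum_{e\in A}\theta_e^2\quad\mbox{ for all }\theta\in\er^A.
\]
\end{prop}

The proof needs three lemmas. We say that two rhombi \emph{meet} if they share a vertex, and define the connected
components of a set of rhombi accordingly. Put
\[
T_\delta:=\{f\in\Rh\colon\ S_f\leq\delta\},\quad 0<\delta\leq 1.
\]

\begin{lem}
\label{lem:tight}
Let $S$ be a slack vector.

i) If $x$ is regular, then $|\langle\lambda,D\ind_{\{x\}}\rangle|\leq 24M$.

ii) Let $k\geq 1$ and suppose that all vertices within distance $2k$ of a rhombus $e$ are regular. Then $e$ meets a
component of $T_\delta$ of cardinality at least $k$ with probability at most $(C\delta^{1/48})^k$.
\end{lem}

\begin{proof}
Let $x$ be regular, $\gamma:=\langle\lambda,D\ind_{\{x\}}\rangle$ and $Y_x:=\min_{f\ni x}S_f$. By \eqref{eq:onedim},
\begin{equation}
\label{eq:Yx}
\Pr(Y_x\leq u)\leq 12Mu\quad\mbox{ for }u>0.
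\end{equation}
Condition on the line $L_x:=S+\er D\ind_{\{x\}}$ and parametrize it by the coefficient $t$ of $D\ind_{\{x\}}$.
The conditional density is proportional to $e^{\gamma t}$ on a bounded interval, and $Y_x$ is the distance to the
nearer endpoint. If $\gamma\neq 0$, then $\Pr(Y_x\leq 1/|\gamma|)\geq 1-1/e$, and \eqref{eq:Yx} gives i).

The interval has length at least $Y_x$, so the conditional density is bounded by $|\gamma|+1/Y_x$. Hence for $f\ni x$
the conditional entropy satisfies
\[
{\mathcal H}(S_f\mid L_x)\geq-\Ex\log(24M+1/Y_x)\geq-C.
\]
Let $F$ be a family of pairwise disjoint rhombi with regular vertices, and choose a vertex $x_f$ in each $f\in F$.
The vectors $D\ind_{\{x_f\}}$ project onto a basis of $\er^F$, so $S_F:=(S_f)_{f\in F}$ has a log-concave density.
Since $S_{F\setminus\{f\}}$ is determined by $L_{x_f}$, the chain rule gives
\[
{\mathcal H}(S_F)\geq\sum_{f\in F}{\mathcal H}(S_f\mid S_{F\setminus\{f\}})
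\geq\sum_{f\in F}{\mathcal H}(S_f\mid L_{x_f})\geq-C|F|.
\]
Thus \eqref{eq:density} yields $\Pr(F\subset T_\delta)\leq(C\delta)^{|F|}$.

A rhombus meets at most $48$ rhombi, itself included. Therefore at most $C^k$ connected families of $k$ rhombi meet
$e$, and each of them contains $\lceil k/48\rceil$ pairwise disjoint rhombi. The union bound gives ii).
\end{proof}

The next lemma says that with high probability a given slack may be closed by a local move.

\begin{lem}
\label{lem:facet}
For $0<\varepsilon<1/2$ there are $R$ and $K$, depending only on $M$ and $\varepsilon$, with the following property.
Let $n\geq 5R$ and let $S$ be a slack vector with bounded $P$. Suppose that $\Ex S_e\leq M$ and that all vertices within
distance $R$ of $e$ are regular. Then $P\cap\{S_e=0\}$ is a facet of $P$, and there is an event $\Omega$ with
$\Pr(\Omega)\geq 1-\varepsilon$ such that
\begin{equation}
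\label{eq:facet}
\Ex\phi(S)^2\ind_\Omega\leq K\Ex|\nabla\phi(S)|^2
\end{equation}
for every $\phi\in H^1(P)$ whose trace vanishes on this facet.
\end{lem}

\begin{proof}
We take $R=2r$ with a large $r$. Constants $C$ in this proof do not depend on $r$. The construction takes place in a
disc which embeds in the torus, so we may describe it on $\Lat$.

Let $y$ be an acute vertex of $e$. We have $D_f\ind_{\{y\}}=-1$ for the six rhombi $f$ with acute vertex $y$, and
$D_f\ind_{\{y\}}\geq 0$ otherwise. The short diagonals of these six rhombi are the sides of a hexagon, so they lie on
six different lattice lines. Let $\ell_1,\ldots,\ell_5$ be the five lines that do not contain the short diagonal of $e$.
For a lattice line $\ell$ put $\rho_\ell:=\frac{2}{\sqrt3}\dist(\cdot,\ell)$. Then $D_f\rho_\ell=-2$ if the short
diagonal of $f$ lies on $\ell$, and $D_f\rho_\ell=0$ otherwise. Hence
\[
\varphi:=\ind_{\{y\}}-\sum_{j=1}^5\rho_{\ell_j}\quad\mbox{ satisfies }\quad D_e\varphi=-1,\quad
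D_f\varphi\geq 0\mbox{ for }f\neq e.
\]

Fix a smooth function $\psi\colon\er^2\to[0,1]$, supported in the unit disc and equal to $1$ near the origin. Put
$\psi_r(x):=\psi((x-y)/r)$ and $\chi_0:=\varphi\psi_r$. If $x$ is a vertex of $f$, then
\[
D_f\chi_0=\psi_r(x)D_f\varphi+\varphi(x)D_f\psi_r+D_f\big((\varphi-\varphi(x))(\psi_r-\psi_r(x))\big).
\]
The function $\varphi$ is Lipschitz and $D_f\psi_r=O(r^{-2})$, so the last two terms are $O(1/r)$. Thus for large $r$,
\begin{equation}
\label{eq:chi0}
D_e\chi_0=-1\quad\mbox{ and }\quad D_f\chi_0\geq-C_1/r\quad\mbox{ for }f\neq e.
\end{equation}

Let $\delta:=r^{-1/2}$ and let $B$ be the set of vertices within distance $r$ of $y$. Define $\Omega$ as the event that
$S_e\leq r^{1/4}$, no rhombus of $T_\delta$ meets $e$, and every component of $T_\delta$ with a vertex in $B$ has fewer
than $288$ elements. By Markov's inequality and Lemma \ref{lem:tight} with $k=1$ and $k=288$,
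\[
1-\Pr(\Omega)\leq Mr^{-1/4}+Cr^{-1/96}+Cr^2r^{-3}\leq\varepsilon
\]
if $r$ is large enough. On $\Omega$ we correct $\chi_0$ on these components and put
\[
\chi(x):=\chi_0(x)-\frac{C_1}{r}\sum_{\Cl}|x-x_\Cl|^2\ind_{V(\Cl)}(x).
\]
Here $\Cl$ runs over the components of $T_\delta$ with a vertex in $B$, $V(\Cl)$ is the set of vertices of $\Cl$, and
$x_\Cl\in V(\Cl)$. The sets $V(\Cl)$ are pairwise disjoint, have bounded diameters and contain no vertex of $e$.
In particular $D_e\chi=-1$.

We have $D_f|\cdot-x_\Cl|^2=-1$ for every $f$, so \eqref{eq:chi0} gives $D_f\chi\geq 0$ if $f$ belongs to one of these
components. The other rhombi of $T_\delta$ are disjoint from the support of $\chi$. For $f\notin T_\delta$, $f\neq e$
and large $r$,
\[
S_f+S_eD_f\chi\geq r^{-1/2}-Cr^{-3/4}>0.
\]
Since $\chi$ is supported on regular vertices, we conclude that $S+S_eD\chi\in P\cap\{S_e=0\}$ on $\Omega$.

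Now fix $r$. The function $\chi$ is random, but it belongs to a deterministic finite family. The cardinality of this
family and the $l_1$-norms of its members are bounded in terms of $r$. For a fixed member $\chi$ let
\[
\Omega_\chi:=\{S\in P\colon\ S_e\leq r^{1/4},\ S+S_eD\chi\in P\}.
\]
These sets cover $\Omega$. One of them has positive measure, so $P\cap\{S_e=0\}$ is a facet.

A line parallel to $D\chi$ either misses $\Omega_\chi$, or meets it in a segment of length at most $r^{1/4}|D\chi|$ with
an endpoint on this facet. By Lemma \ref{lem:tight} i), the density of $S$ varies on such a segment by a factor bounded
in terms of $r$ and $M$. On almost every segment we apply the inequality $\int_0^lu^2\leq l^2\int_0^l(u')^2$, valid if
$u(0)=0$. Integrating over the lines and summing over $\chi$ we get \eqref{eq:facet}.
\end{proof}

The last lemma is a standard consequence of the Bochner formula.

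\begin{lem}
\label{lem:field}
Let $Y$ have a density proportional to $\exp\langle\lambda,\cdot\rangle$ on a full-dimensional polytope $P$ in a
Euclidean space, and let $\Sigma:=\Cov Y$. For every vector $\theta$ there is a vector field $\xi\in H^1(P)$, tangent to
all facets of $P$, such that
\[
\Ex\xi(Y)=\Sigma\theta\quad\mbox{ and }\quad\Ex\|\nabla\xi(Y)\|_{\rm HS}^2\leq\langle\Sigma\theta,\theta\rangle.
\]
\end{lem}

\begin{proof}
Take smooth convex bodies $P_j\supset P$ converging to $P$, and let $Y_j$ have a density proportional to
$\exp\langle\lambda,\cdot\rangle$ on $P_j$. Let $u_j$ solve
$\Delta u_j+\langle\lambda,\nabla u_j\rangle=-\langle\theta,y-\Ex Y_j\rangle$ in $P_j$ with the Neumann boundary
condition, and put $\xi_j:=\nabla u_j$. For every smooth $\phi$,
\begin{equation}
\label{eq:weak}
\Ex\langle\xi_j(Y_j),\nabla\phi(Y_j)\rangle=\Cov(\langle\theta,Y_j\rangle,\phi(Y_j)).
\end{equation}
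By the weighted Reilly formula \cite{KM}, $\Var\langle\theta,Y_j\rangle$ is the sum of
$\Ex\|\nabla\xi_j(Y_j)\|_{\rm HS}^2$ and a boundary integral of the second fundamental form, which is nonnegative.
Linear $\phi$ in \eqref{eq:weak} give $\Ex\xi_j(Y_j)=(\Cov Y_j)\theta$. By the Poincar\'e inequality the norms
$\|\xi_j\|_{H^1(P_j)}$ are therefore bounded.

Let $\xi$ be a weak limit point of $(\xi_j)$ in $H^1(P)$. It satisfies the gradient bound. Since the volume of
$P_j\setminus P$ tends to zero, it also satisfies \eqref{eq:weak} with $Y$ in place of $Y_j$. This identity gives the
mean of $\xi$ and, by Green's formula, shows that its normal trace vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We may assume that $P$ is bounded. Indeed, $\sum_eD_e\ind_{\{x\}}=0$ for all $x$. So if we intersect $Q$ with
$\{\sum_eS_e\leq L\}$ for a large $L$, the assumptions hold with $2M$ in place of $M$, and we may let $L\to\infty$.

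Take $R$ and $K$ from Lemma \ref{lem:facet} with $\varepsilon:=1/(16C_0)$. If $n<5R$, then by \eqref{eq:onedim} the
trace of $\Cov S_A$ is at most $3n^2M^2\leq C$. So assume that $n\geq 5R$ and $A\neq\emptyset$.

To suppress the coordinates outside $A$, fix $0<\kappa\leq 1$ and put $Y_e:=S_e$ for $e\in A$ and $Y_e:=\kappa S_e$ for
$e\notin A$. Let $\varrho$ be the largest eigenvalue of $\Cov Y$ and $\theta$ a corresponding unit eigenvector.
Lemma \ref{lem:field}, applied in the affine hull of the support of $Y$, gives a field $\xi=(\xi_e)_{e\in\Rh}$ with
\[
\Ex\xi_e=\varrho\theta_e\quad\mbox{ and }\quad\sum_{e\in\Rh}\Ex|\nabla\xi_e|^2\leq\varrho.
\]

Fix $e\in A$ and let $\Omega$ be the event from Lemma \ref{lem:facet}. Tangency means that $\xi_e$ vanishes on the facet
$\{Y_e=0\}$. The map $S\mapsto Y$ is a contraction, so \eqref{eq:facet} gives
$\Ex\xi_e^2\ind_\Omega\leq K\Ex|\nabla\xi_e|^2$. Moreover,
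\[
\Pr(\Omega)\Ex\xi_e=\Ex\xi_e\ind_\Omega+\Ex(\xi_e-\Ex\xi_e)\ind_{\Omega^c}.
\]
Therefore, by the Cauchy--Schwarz inequality and \eqref{eq:KLS},
\[
(\Ex\xi_e)^2\leq 8\Ex\xi_e^2\ind_\Omega+8\varepsilon\Var\xi_e\leq\Big(8K+\frac\varrho2\Big)\Ex|\nabla\xi_e|^2.
\]
Summing over $e\in A$ we obtain
\[
\varrho^2-\sum_{e\notin A}(\varrho\theta_e)^2\leq 8K\varrho+\frac{\varrho^2}{2}.
\]
Let $\kappa\to 0$. Then $\varrho\to\|\Cov S_A\|_{\rm op}$, and
$\varrho\theta_e=\kappa\Cov(S_e,\langle\theta,Y\rangle)\to 0$ for $e\notin A$. Hence $\|\Cov S_A\|_{\rm op}\leq 16K$.
\end{proof}

We now turn to the reverse estimate. Consider the subspaces of $\er^\Rh$
\[
H_0:=\{Dg\colon\ g\in\er^{\Tor_n}\}\quad\mbox{ and }\quad H:=\{s+Dg\colon\ s\in\er^3,\ g\in\er^{\Tor_n}\}.
\]
The coordinates of $Dg$ of any fixed type sum to zero. Note also that $2h(x)-h(x+v_a)-h(x-v_a)=D_eh+D_fh$, where $e$ and
$f$ are the two rhombi in a trapezoid made of three unit triangles with base $[x-v_a,x+v_a]$. So $Dh$ controls all
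second differences of $h$.

\begin{prop}
\label{prop:lower}
Let $S$ be a slack vector such that $Q=H$ or $Q$ is a translate of $H_0$. If $\Ex S_e\geq 1/M$ for all $e$, then
$\Var\langle\theta,S\rangle\geq|\theta|^2/C$ for every $\theta$ parallel to $Q$.
\end{prop}

\begin{proof}
For each $\omega\subset\Rh$ we define a vector $\theta^\omega$, parallel to $Q$, which vanishes on $\omega$.
If $\omega$ has a component of cardinality at least $n/10$, put $\theta^\omega:=0$. Otherwise every component $\Cl$ of
$\omega$ lifts to $\Lat$. On $\Lat$ we may write $\theta=Du$, and after subtracting an affine function we may assume
that $u$ vanishes on a unit triangle of $\Cl$. Put $\chi_\Cl:=u\ind_{V(\Cl)}$. Then $D_f\chi_\Cl=\theta_f$ for
$f\in\Cl$, and summation of second differences gives
\[
\|\chi_\Cl\|_\infty\leq C|\Cl|^2\max\{|\theta_f|\colon\ \dist(f,\Cl)\leq C|\Cl|\}.
\]
We set $\theta^\omega:=\theta-\sum_\Cl D\chi_\Cl$.

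Let $Z_f:=\max_{\omega\subset T_\delta}|\theta_f^\omega-\theta_f|$. Suppose that all components of $T_\delta$ have
cardinality less than $n/10$. Then $Z_f=0$ if none of them meets $f$. If the largest one meeting $f$ has cardinality
$k$, then $Z_f^2\leq Ck^4\sum_{\dist(f',f)\leq Ck}\theta_{f'}^2$. All vertices are regular, so Lemma \ref{lem:tight}
yields, with $q:=C\delta^{1/48}<1$,
\[
\Ex\sum_fZ_f^2\leq\Big(Cn^2q^{n/10}+C\sum_{k\geq 1}k^6q^k\Big)|\theta|^2.
\]
The first term accounts for the sets $\omega$ with a large component, for which $|\theta_f^\omega-\theta_f|=|\theta_f|$.
We fix $\delta$, depending only on $M$, for which the right-hand side is at most $|\theta|^2/4$.

Let $\eta\colon\er\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$, positive on $(0,\infty)$ and equal to $1$ on
$[\delta,\infty)$. Given $S$, put each $f$ into a random set $\omega$ independently with probability $1-\eta(S_f)^2$.
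Then $\omega\subset T_\delta$, and the joint density of $(S,\omega)$ on $Q\times 2^\Rh$ is proportional to
\[
\rho_\omega(S):=e^{\langle\lambda,S\rangle}\prod_{f\in\omega}(1-\eta(S_f)^2)\ind_{\{S_f\geq 0\}}
\prod_{f\notin\omega}\eta(S_f)^2.
\]
This function is smooth in the direction $\theta^\omega$, and it decays exponentially at infinity. Let $\partial$ be the
derivative in this direction and $\Xi:=-\partial\log\rho_\omega(S)$. Integration by parts gives $\Ex\Xi=0$,
\[
\Ex\Xi\langle\theta,S\rangle=\Ex\langle\theta,\theta^\omega\rangle\geq\frac12|\theta|^2\quad\mbox{ and }\quad
\Ex\Xi^2=\Ex\partial\Xi=-2\Ex\sum_{f\notin\omega}(\log\eta)''(S_f)(\theta_f^\omega)^2.
\]
We have $\Pr(f\notin\omega\mid S)=\eta(S_f)^2$ and $\eta^2|(\log\eta)''|=|\eta\eta''-(\eta')^2|\leq C$. Hence
\[
\Ex\Xi^2\leq C\Ex\sum_f(|\theta_f|+Z_f)^2\leq C|\theta|^2,
\]
and the Cauchy--Schwarz inequality finishes the proof.
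\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The vector $S:=s+Dg$ is a slack vector with $Q=s+H_0$ and $\lambda=0$. Translation invariance gives $\Ex g=0$, so
$\Ex S=s$ and all vertices are regular. Thus \eqref{eq:twosided} follows from Propositions \ref{prop:upper} and
\ref{prop:lower}.

Let $\Phi(\theta):=\log\Ex\exp\langle\theta,Dg\rangle$ and let $I$ be the Legendre transform of $\Phi$. Every point
$s+b$ in the relative interior of $P$ is the mean of an exponential tilt of $S$. The Hessian of $I$ at $b$ is the
inverse, on $H_0$, of the covariance of this tilt.

Fix such $b$, and for $0\leq t\leq 1/2$ let $S^t$ be the tilt with mean $s+tb$. It is a slack vector, and
$\Ex S_e^t\geq s_e/2$ for all $e$, since $s+b\geq 0$. We sort its coordinates by their means and put
\[
A_t:=\{e\in\Rh\colon\ t|b_e|\leq 1\}.
\]
Proposition \ref{prop:upper} applies to $S^t$ and $A_t$, with $2M$ in place of $M$. Let $\theta^t:=b\ind_{A_t}$.
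If $\theta^t\neq 0$, then
\[
\frac{d^2}{dt^2}I(tb)=\langle(\Cov S^t)^{-1}b,b\rangle
\geq\frac{\langle\theta^t,b\rangle^2}{\Var\langle\theta^t,S^t\rangle}\geq\frac1C\sum_{e\in A_t}b_e^2,
\]
and for $\theta^t=0$ the resulting bound is trivial. Since $I$ is convex and $I(0)=0$ is its minimum,
\[
I(b)\geq\frac1C\int_0^{1/2}(1-t)\sum_{e\in A_t}b_e^2\,dt\geq\frac1C\sum_{e\in\Rh}\min\{b_e^2,|b_e|\}.
\]
We have $\Phi(\theta)=\langle\theta,b\rangle-I(b)$ for $b=\nabla\Phi(\theta)$. So for $\|\theta\|_\infty\leq 1/C$,
\[
\Phi(\theta)\leq\sum_{e\in\Rh}\sup_{u\in\er}\Big(\theta_eu-\frac1C\min\{u^2,|u|\}\Big)\leq C|\theta|^2.\qedhere
\]
\end{proof}

\section{Estimates for heights and surface tension}

We first express a function on the torus through its discrete Hessian.

\begin{lem}
\label{lem:repr}
There are vectors $\theta^x\in\er^\Rh$, $x\in\Tor_n$, such that $g(x)=\langle\theta^x,Dg\rangle$ whenever
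$\sum_yg(y)=0$, and
\[
\|\theta^x\|_\infty\leq 1,\qquad|\theta^x|\leq 2n,\qquad|\theta^x-\theta^y|^2\leq Cn\dist(x,y).
\]
\end{lem}

\begin{proof}
Let $\pi_a$ be the averaging operator along the direction $v_a$, and
\[
\nabla_ag(x):=g(x+v_a)-g(x),\qquad B_ag(x):=\sum_{k=1}^n\Big(1-\frac kn\Big)g(x-kv_a).
\]
These operators commute, $B_a\nabla_a=\mathrm{Id}-\pi_a$, and $\pi_a\pi_bg=0$ for $a\neq b$ if $g$ has mean zero.
Therefore
\[
g=B_1B_2(\nabla_1\nabla_2g)+\pi_1B_0B_2(\nabla_0\nabla_2g)+\pi_2B_0B_1(\nabla_0\nabla_1g).
\]
The three brackets are the coordinates of $Dg$ of types $0$, $1$ and $2$. For $a\neq b$ the convolution kernel of
$B_aB_b$ takes values in $[0,1]$, and a shift by one lattice step changes it by at most $4n$ in the $l_1$-norm.
Averaging preserves both properties, and the estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
By \eqref{eq:main} and Chernoff's bound,
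\[
\|\langle\theta,Dg\rangle\|_p\leq C(\sqrt p|\theta|+p\|\theta\|_\infty)\quad\mbox{ for }\theta\in\er^\Rh,\ p\geq 1.
\]
It is enough to prove the upper estimate for $p\geq 8$. If $p\leq n$, then Lemma \ref{lem:repr} gives
\[
\|g(x)\|_p\leq Cn\sqrt p\quad\mbox{ and }\quad\|g(x)-g(y)\|_p\leq C\sqrt{pn\dist(x,y)}.
\]
For $k\geq 0$ choose an $n2^{-k}$-net in $\Tor_n$ with at most $C4^k$ points. Chaining along these nets yields
\[
(\Ex\|g\|_\infty^p)^{1/p}\leq C\sum_{k\geq 0}4^{k/p}2^{-k/2}n\sqrt p\leq Cn\sqrt p.
\]
If $n\leq p\leq n^2$, the left-hand side is at most $n^{2/p}\max_x\|g(x)\|_p\leq Cn\sqrt p$. Finally, the coordinates of
$Dg$ are at least $-M$ and sum to zero, so $\|g\|_\infty\leq\sum_e|D_eg|\leq Cn^2$. This covers $p\geq n^2$.

For the lower estimate let $\theta$ be the orthogonal projection of $\theta^0$ onto $H_0$, and let
$u(iv_1+jv_2):=\cos(2\pi i/n)$. Then $1=u(0)=\langle\theta,Du\rangle\leq C|\theta|/n$. By \eqref{eq:twosided},
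$\Ex g(0)^2\geq n^2/C$. The first and second moments of a log-concave variable are comparable, so $\Ex|g(0)|\geq n/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
Let $V(s):=\mathrm{vol}_{n^2-1}P_n(s)$ and
\[
\Phi_n(\tau):=n^{-2}\log\int_{(0,\infty)^3}e^{n^2\langle\tau,u\rangle}V(u)\,du,\quad\tau\in\er^3.
\]
Each $S$ in the cone $H\cap[0,\infty)^\Rh$ is uniquely of the form $U+Dg$ with $U\in[0,\infty)^3$ and $g\in P_n(U)$.
If $\tau$ is viewed as a vector in $\er^\Rh$ which is constant on each type, then
$\langle\tau,S\rangle=n^2\langle\tau,U\rangle$. So the above integral is a multiple of the Laplace transform of this
cone, and it is finite exactly on the open set $(-\infty,0)^3$. Consequently $\nabla\Phi_n$ maps this set onto
$(0,\infty)^3$.

Fix $s\in[1/M,M]^3$ and $\tau$ with $\nabla\Phi_n(\tau)=s$. Let $S=U+Dg$ be the slack vector with $Q=H$ and
$\lambda=\tau$. Then $\Ex U=s$, and $\Ex S_e=s_e$ by translation invariance. Apply Propositions \ref{prop:upper} and
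\ref{prop:lower} to vectors $\theta$ which are constant on each type. We get
\[
\frac1C\mathrm{Id}\leq n^2\Cov U=\nabla^2\Phi_n(\tau)\leq C\,\mathrm{Id}.
\]
Hence the Legendre transform $J_n$ of $\Phi_n$ satisfies $\mathrm{Id}/C\leq\nabla^2J_n\leq C\,\mathrm{Id}$ on
$[1/M,M]^3$.

It remains to show that $J_n\to\sigma$ pointwise. The density of $U$ at its mean $s$ equals $V(s)\exp(n^2J_n(s))$.
For a log-concave vector in $\er^3$ this value is comparable to $(\det\Cov U)^{-1/2}$, see \cite[Theorem 5.14]{LV}.
So it lies between $n^3/C$ and $Cn^3$, and
\[
|J_n(s)+n^{-2}\log V(s)|\leq Cn^{-2}\log n.\qedhere
\]
\end{proof}

To prove Theorem \ref{thm:clamp} we need to know that conditioning changes the means of only a few slacks.
The following statement is our counterpart of \cite[Proposition 4]{La}.

\begin{prop}
\label{prop:cond}
Let $s\in[1/M,M]^3$ and $P:=(s+H_0)\cap[0,\infty)^\Rh$. Let $F$ be a section of $P$ of codimension $k\geq 1$ which
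passes through $s$, and let $s+b$ be the barycenter of $F$. Then
\[
\sum_{e\in\Rh}\min\{b_e^2,|b_e|\}\leq Ck.
\]
\end{prop}

\begin{proof}
Fix $\theta\in\er^\Rh$ and put
\[
P':=\{z\in P\colon\ \langle\theta,z-s\rangle\geq 0\},\qquad
F':=\{z\in F\colon\ \langle\theta,z-s\rangle\geq\langle\theta,b\rangle\}.
\]
By Gr\"unbaum's inequality $\mathrm{vol}\,P'\geq\mathrm{vol}\,P/e$ and $\mathrm{vol}\,F'\geq\mathrm{vol}\,F/e$.
Let $P'_y$, $y\in\er^k$, be the sections of $P'$ parallel to $F$, where $F$ lies over $y=0$. Since $s$ is the barycenter
of $P$, \eqref{eq:density} gives $\mathrm{vol}\,F\geq e^{-k}\mathrm{vol}\,P'_y$. The set $\frac12(F'+P'_y)\subset P$ lies
over $y/2$, and by the Brunn--Minkowski inequality its volume is at least $e^{-(k+1)/2}\mathrm{vol}\,P'_y$.
Integration in $y$ gives, for $g$ uniform on $P_n(s)$,
\[
\Pr\Big(\langle\theta,Dg\rangle\geq\frac12\langle\theta,b\rangle\Big)\geq 2^{-k}e^{-(k+3)/2}\geq e^{-3k}.
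\]
Comparing this with \eqref{eq:main} we get $\langle\theta,b\rangle\leq 6k+C|\theta|^2$ for $\|\theta\|_\infty\leq 1/C$.
It remains to take $\theta_e:=\alpha\,\mathrm{sgn}(b_e)\min\{|b_e|,1\}$ with a small $\alpha>0$ depending only on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clamp}]
Let $\Gamma$ be the set of vertices outside $\Lambda$ which share a rhombus with a vertex of $\Lambda$. Convexity gives
$|\Gamma|\leq Cn$. Embed $\Lambda\cup\Gamma$ in $\Tor_{10n}$ and let $S=s+Dg$ be the slack vector with $\lambda=0$ and
\[
Q:=\{s+Dg\colon\ g\mbox{ is constant on }\Gamma\}.
\]
No rhombus has vertices both in $\Lambda$ and outside $\Lambda\cup\Gamma$. So for $x\in\Lambda$ and $y\in\Gamma$ the
variable $h(x)-q_s(x)$ is distributed as
\[
g(x)-g(y)=\langle\theta,S-s\rangle,\quad\mbox{ where }\theta:=\theta^x-\theta^y,\quad
\|\theta\|_\infty\leq 2,\quad|\theta|\leq Cn.
\]
Let $b:=\Ex S-s$. Proposition \ref{prop:cond} yields $\sum_e\min\{b_e^2,|b_e|\}\leq Cn$. Treating separately the
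coordinates with $|b_e|\leq 1$ and with $|b_e|>1$ we obtain
\[
|\Ex h(x)-q_s(x)|=|\langle\theta,b\rangle|\leq C\sqrt n|\theta|+Cn\leq Cn^{3/2}.
\]

Let $R$ be given by Proposition \ref{prop:upper} for $2M$. Let $B$ be the set of rhombi within distance $R$ of $\Gamma$
or of some rhombus $f$ with $|b_f|>1/(2M)$. Then
\[
|B|\leq Cn\quad\mbox{ and }\quad\sum_{e\in B}\Ex S_e\leq(M+1)|B|+\sum_{|b_e|>1}|b_e|\leq Cn.
\]
The set $A:=\Rh\setminus B$ satisfies the assumptions of Proposition \ref{prop:upper} with $2M$ in place of $M$.
We use this proposition on $A$ and \eqref{eq:onedim} on $B$, and get
\[
(\Var h(x))^{1/2}\leq C|\theta|+2\sum_{e\in B}\Ex S_e\leq Cn.\qedhere
\]
\end{proof}

\end{document}
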